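# A short proof of the Li–Ye theorem on ground states of the Kirchhoff equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Ye proved that the Kirchhoff equation in $\mathbb R^3$ with a potential well has a positive ground state for $2<p<5$. We prove this by one application of the classical mountain pass theorem, after capping the Kirchhoff coefficient at an explicit height. The proof needs no constraint manifold, monotonicity trick, ground state of the limit problem or global compactness lemma. It also covers $p=2$ and removes two hypotheses. A separate section shows that, for $p$ near $2$, a sign-changing solution can have less energy than every positive solution.

## 1. Introduction

Let $a,b>0$ and consider
$$-\Big(a+b\int_{\mathbb R^3}|\nabla u|^2\Big)\Delta u+V(x)u=|u|^{p-1}u,\qquad u\in H^1(\mathbb R^3).\tag{1}$$
Its solutions are the critical points of the energy
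$$I(u)=\frac12\int\big(a|\nabla u|^2+Vu^2\big)+\frac b4\Big(\int|\nabla u|^2\Big)^2-\frac1{p+1}\int|u|^{p+1}.$$
We assume:

- **(H1)** $V$ is continuous and weakly differentiable, and $x\cdot\nabla V\le V$ a.e.
- **(H2)** $V\le V_\infty:=\liminf_{|x|\to\infty}V(x)<\infty$, and $V\not\equiv V_\infty$.

**Theorem 1.** *Let $a,b>0$ and $2\le p<5$, and assume (H1) and (H2). Then:*

*(i) Equation (1) has a positive solution of least energy among all positive solutions.*

*(ii) Equation (1) has a nonzero solution of least energy among all nonzero solutions.*

This contains the main theorem of Li and Ye [LY, Theorem 1.1]. They assume in addition that $p>2$, that $x\cdot\nabla V\in L^\infty\cup L^{3/2}$, and that $\inf\sigma(-\Delta+V)>0$.

Their problem includes the condition $u>0$, so their statement is (i). Their proof minimizes over all nonzero solutions, as in (ii), and then asserts that the minimizer is positive. The next result shows that (i) and (ii) can be merged in this way for $p\ge3$, but not in general. It is not used in the proof of Theorem 1.

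**Theorem 2.** *(a) If $3\le p<5$, the solution in Theorem 1(i) has least energy among all nonzero solutions.*

*(b) There are $a,b>0$, $p\in(2,3)$ and $V$ satisfying all the hypotheses of [LY] for which some sign-changing solution of (1) has less energy than every positive solution.*

### Previous proofs

For $p<3$ the usual estimate does not bound the Palais–Smale sequences of $I$. The proof in [LY] has four stages:

1. It constructs ground states of the limit problem $V\equiv V_\infty$, using a Nehari–Pohozaev manifold and concentration-compactness.
2. It embeds $I$ in a family $I_\lambda$ and obtains bounded Palais–Smale sequences for almost every $\lambda$ by Jeanjean's monotonicity trick [Je].
3. It proves a global compactness lemma and compares levels with those of stage 1.
4. It bounds the resulting solutions and lets $\lambda\to1$.

Liu and Guo [LG] extended the result to more general nonlinearities. Guo [Gu], Tang and Chen [TC], and Chen and Tang [CT] treat general nonlinearities, including all powers $1<p<5$, by the same scheme. They require $x\cdot\nabla V\le a/(2|x|^2)$, which excludes Li and Ye's example $V=V_\infty-(1+|x|)^{-1}$. Azzollini's rescaling [Az] reduces stage 1 to the existence theory for the scalar field equation. The four-stage scheme with this shortcut is the simplest earlier route to the Li–Ye theorem that I know. The scheme is still used in current work [Ma].

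The alternatives I know need other hypotheses on $V$. Direct minimization on a manifold [TC, CT] uses an extra monotonicity condition. Liu, Luo and Zhang [LLZ] replace stage 2 by a perturbation method. They keep a decomposition lemma and a passage to the limit, and impose further conditions on $\nabla V$.

### What is new

We replace the coefficient $a+bs$ by $a+b\min(s,\tau)$ for one explicit $\tau$. Palais–Smale sequences are then bounded by the usual one-line estimate. The Pohozaev identity shows that the cap is inactive at all critical points up to the mountain pass level, for every $b>0$. This removes stages 2 and 4.

If part of a Palais–Smale sequence escapes to infinity, the dilations of that part form a path lying below the mountain pass level, which is impossible. This removes stage 1.

That argument needs only an inequality between energies, which we obtain by sorting unit cubes by mass. This replaces stage 3. We never subtract profiles or estimate a remainder in $H^1$.

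Section 2 is the entire proof of Theorem 1. It quotes only the Sobolev and Rellich theorems, interior elliptic regularity, the strong maximum principle and the mountain pass theorem.

Several ingredients have precedents. Truncations of the Kirchhoff term were used in [ACM] on bounded domains and in [LLS] for a small nonlocal term. Lemma 3 uses the combination of the Nehari and Pohozaev identities from [LY], which follows Ruiz [Ru]. Freezing the coefficient along a sequence is also from [LY]. Dilation paths come from Jeanjean and Tanaka [JT], and the use of a translation to get a strict inequality appears in [CT]. Lemma 4 is a weak form of the profile decomposition [Ge]. Its proof combines Lions's local Sobolev estimate [Li] with sorting, as in Jaffard's wavelet argument [Ja].

## 2. Proof of Theorem 1

By (H1), $V(x)/|x|$ is nonincreasing along almost every ray from the origin. If $V$ were negative somewhere, it would tend to $-\infty$ along such a ray, contrary to (H2). Hence $0\le V\le V_\infty$, and $V(x)\to V_\infty>0$ as $|x|\to\infty$.

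We prove both parts at once. Let $f(s)=(s^+)^p$ for (i) and $f(s)=|s|^{p-1}s$ for (ii). Put $q=p+1\in[3,6)$ and
$$T(u)=\int|\nabla u|^2,\quad W(u)=\int Vu^2,\quad N(u)=\int f(u)u,\quad P=\frac W2-\frac Nq.$$
Define $W_\infty$ and $P_\infty$ in the same way, with $V_\infty$ in place of $V$. The norm given by $\|u\|^2=aT(u)+W(u)$ is equivalent to the $H^1$ norm. Indeed, $V\ge V_\infty/2$ outside a ball, and on that ball $\int u^2\le CT(u)$ by Sobolev's inequality. In this section
$$I=\frac a2T+\frac b4T^2+P.$$
In case (i), testing with $u^-$ and applying the strong maximum principle shows that the nonzero critical points of $I$ are exactly the positive solutions of (1). So in both cases we must show that $I$ has a nonzero critical point of least energy.

### 2.1. Two lemmas

**Lemma 3.** *Let $\kappa>0$ and $u,w\in H^1$.*

*(a) If $-\kappa\Delta u+Vu=f(u)$, then $P(u)\ge-\kappa T(u)/4$.*

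*(b) If $-\kappa\Delta w+V_\infty w=f(w)$, then $P_\infty(w)=-\kappa T(w)/6$.*

*Proof.* By elliptic regularity, $u\in C^1\cap H^2_{\rm loc}$. Let $\chi_R=\chi(\cdot/R)$, where $\chi\in C_c^\infty$ is radially nonincreasing and equals $1$ on $B_1$. Multiplying the equation by $\chi_R\,x\cdot\nabla u$ and integrating by parts gives
$$\int\chi_R\Big(\frac\kappa2|\nabla u|^2+\frac{3V+x\cdot\nabla V}2u^2-\frac3qf(u)u\Big)=O\Big(\int_{|x|>R}\big(|\nabla u|^2+u^2+|u|^q\big)\Big).$$
For the constant potential $V_\infty$, letting $R\to\infty$ gives (b). For $V$, monotone convergence gives
$$\frac\kappa2T+2W-\frac3qN=\frac12\int(V-x\cdot\nabla V)u^2.$$
Testing the equation with $u$ gives $\kappa T+W-N=0$. Add the two identities and divide by $6$:
$$P(u)+\frac\kappa4T(u)=\frac{p-2}{6q}N(u)+\frac1{12}\int(V-x\cdot\nabla V)u^2\ge0.\tag{2}$$
This proves (a). ∎

**Lemma 4.** *Let $(u_n)$ be bounded in $H^1$. After passing to a subsequence, there are a set $K\subset\{0,1,2,\dots\}$ containing $0$, points $y_n^k$ with $y_n^0=0$, and functions $w_k$ $(k\in K)$ such that*
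$$|y_n^k-y_n^l|\to\infty\ \ (k\ne l),\qquad u_n(\cdot+y_n^k)\rightharpoonup w_k\ \text{in }H^1,\qquad \limsup_n N(u_n)\le\sum_{k\in K}N(w_k).$$

*Proof.* Let $Q=(0,1)^3$ and $\mu_n(y)=\int_{y+Q}f(u_n)u_n\ge0$ for $y\in\mathbb Z^3$. Then $\sum_y\mu_n(y)\le C$. Sobolev's inequality on each cube also gives $\sum_y\mu_n(y)^{2/q}\le C$.

Put $y_n^0=0$. For $j\ge1$, let $y_n^j$ maximize $\mu_n$ among the lattice points not yet chosen. Every point other than $y_n^0,\dots,y_n^J$ has $\mu_n\le C/J$, so
$$N(u_n)\le\sum_{j\le J}\mu_n(y_n^j)+CJ^{-(1-2/q)}.\tag{3}$$
By a diagonal argument, we may assume that each $u_n(\cdot+y_n^j)$ has a weak limit $w_j$ and that each $|y_n^i-y_n^j|$ has a limit in $[0,\infty]$. Call $i$ and $j$ equivalent if this limit is finite. Let $K$ consist of the least index of each class.

For fixed $J$, the disjoint cubes $y_n^j+Q$, $j\le J$, are covered by the balls $B_R(y_n^k)$ with $k\in K$, $k\le J$, for some $R$ independent of $n$. By Rellich's theorem, the upper limit of the sum in (3) is at most $\sum_{k\in K}N(w_k)$. Now let $J\to\infty$. ∎

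### 2.2. The capped functional

For $w\in H^1$ write $w^t=w(\cdot/t)$ for $t>0$, and $w^0=0$. The path $t\mapsto w^t$ is continuous in $H^1$, and
$$T(w^t)=tT(w),\qquad P(w^t)\le t^3P_\infty(w).\tag{4}$$
Fix $\varphi$ with $P_\infty(\varphi)<0$, for example a large multiple of a nonnegative bump function. By (4), $I(\varphi^t)\to-\infty$ as $t\to\infty$. Set
$$\tau=\frac4a\max_{t\ge0}I(\varphi^t),\qquad m(s)=a+b\min(s,\tau),$$
$$A(s)=\frac12\int_0^sm=\frac a2s+\frac b4s^2-\frac b4\big((s-\tau)^+\big)^2,\qquad \Phi(u)=A(T(u))+P(u).$$
Then $\Phi$ is $C^1$ and $\Phi\le I$. Wherever $T\le\tau$, we have $\Phi=I$ and $\Phi'=I'$. Critical points of $\Phi$ solve $-m(T(u))\Delta u+Vu=f(u)$.

The formula for $A$ gives
$$A(s)\ge\frac{m(s)s}2-\frac{b\tau^2}4,\qquad A(s)-\frac{m(s)s}4\ge\frac{as}4.\tag{5}$$
We also have
$$A(r)-\frac{m(s)}{4s}r^2\le A(s)-\frac{m(s)s}4\qquad(r\ge0,\ s>0).\tag{6}$$
Indeed, the $r$-derivative of the left side is $\frac r2\big(\frac{m(r)}r-\frac{m(s)}s\big)$. Since $m(r)/r$ is decreasing, the maximum is at $r=s$.

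Let $\Gamma$ be the set of continuous paths $\gamma:[0,1]\to H^1$ with $\gamma(0)=0$ and $\Phi(\gamma(1))<0$. Put
$$c=\inf_{\gamma\in\Gamma}\max_{[0,1]}\Phi\circ\gamma.$$
The bound $\Phi(u)\ge\frac12\|u\|^2-C\|u\|^q$ and the path $\varphi^t$ show that
$$0<c\le a\tau/4.\tag{7}$$

### 2.3. Compactness

**Proposition 5.** *If $\Phi(u_n)\to d\le c$ and $\Phi'(u_n)\to0$, then $(u_n)$ has a convergent subsequence.*

*Proof.* The sequence is bounded, because (5) gives
$$\Phi(u_n)-\frac1q\Phi'(u_n)u_n\ge\Big(\frac12-\frac1q\Big)\|u_n\|^2-\frac{b\tau^2}4.$$
Pass to a subsequence as in Lemma 4 along which $T(u_n)$, $W(u_n)$ and $N(u_n)$ converge. Put $s=\lim T(u_n)$ and $\kappa=m(s)$.

Test $\Phi'(u_n)$ with $\psi(\cdot-y_n^k)$, where $\psi\in C_c^\infty$, and let $n\to\infty$. This shows that $w_0$ solves the equation in Lemma 3(a), and that every other $w_k$ solves the equation in Lemma 3(b).

Any finitely many of the balls $B_R(y_n^k)$, $k\in K$, are disjoint for large $n$. Weak lower semicontinuity on these balls, followed by $R\to\infty$, gives
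$$\sum_kT(w_k)\le s,\qquad W(w_0)+\sum_{k\ne0}W_\infty(w_k)\le\lim W(u_n).$$
Combining this with Lemmas 4 and 3, we obtain
$$d\ge A(s)+P(w_0)+\sum_{k\ne0}P_\infty(w_k)\ge A(s)-\frac{\kappa s}4+\frac\kappa{12}\sum_{k\ne0}T(w_k).\tag{8}$$

Suppose that $w_k\ne0$ for some $k\ne0$. Since $V<V_\infty$ on a nonempty open set, some translate $w$ of $w_k$ satisfies $P(w)<P_\infty(w)$. Put $\sigma=T(w)\in(0,s]$. For all $t\ge0$,
$$\begin{aligned}
\Phi(w^t)&\le A(t\sigma)-\frac{\kappa\sigma}6t^3&&\text{by (4) and Lemma 3(b)}\\
&\le A(s)-\frac{\kappa s}4+\kappa\sigma\Big(\frac{t^2}4-\frac{t^3}6\Big)&&\text{by (6) and }\sigma\le s\\
&\le A(s)-\frac{\kappa s}4+\frac{\kappa\sigma}{12}\\
&\le d&&\text{by (8).}
\end{aligned}$$
The first inequality is strict for $t=1$, and the third is strict for $t\ne1$. The second line shows that $\Phi(w^t)\to-\infty$. Hence $c\le\max_t\Phi(w^t)<d$, a contradiction.

So $w_k=0$ for all $k\ne0$. Since $\Phi'(u_n)u_n\to0$, Lemma 4 now gives
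$$\lim\big(\kappa T(u_n)+W(u_n)\big)=\lim N(u_n)\le N(w_0)=\kappa T(w_0)+W(w_0).$$
The form $\kappa T+W$ is the square of an equivalent Hilbert norm, and $u_n\rightharpoonup w_0$. Therefore $u_n\to w_0$ in $H^1$. ∎

### 2.4. Conclusion

The mountain pass theorem ([AR]; [Wi, Theorems 2.8 and 2.9]) says that if $\Phi\in C^1$, $\Phi(0)=0$ and the level $c$ defined above satisfies $0<c<\infty$, then there is a sequence with $\Phi(u_n)\to c$ and $\Phi'(u_n)\to0$. By Proposition 5, the set
$$\mathcal S=\{u\ne0:\ \Phi'(u)=0,\ \Phi(u)\le c\}$$
is therefore nonempty.

Apply Lemma 3(a) with $\kappa=m(T(u))$, using (5), and then with $\kappa=a+bT(u)$. This gives
$$\Phi'(u)=0\ \Rightarrow\ \Phi(u)\ge\frac a4T(u),\qquad I'(u)=0\ \Rightarrow\ I(u)\ge\frac a4T(u).$$
By (7), a critical point of either functional at a level at most $c$ has $T(u)\le\tau$. Thus $I=\Phi\ge0$ on $\mathcal S$, and
$$\mathcal S=\{u\ne0:\ I'(u)=0,\ I(u)\le c\}.$$
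On $\mathcal S$ we have $\|u\|^2\le N(u)\le C\|u\|^q$, so $\mathcal S$ is bounded away from $0$. By Proposition 5, $\mathcal S$ is compact. A minimizer of $I$ on $\mathcal S$ has least energy among all nonzero critical points of $I$. This proves Theorem 1. ∎

## 3. Sign-changing solutions: proof of Theorem 2

In this section $I$ is the energy of Section 1, $|\cdot|_r$ is the $L^r$ norm, and $N(u)=|u|_q^q$.

### Part (a)

Take $\Phi$ and $c$ from case (i). The solution in Theorem 1(i) has energy at most $c$. A nonzero solution that does not change sign is, up to sign, a positive solution. So it suffices to show that $I(u)>c$ for every sign-changing solution $u$.

Testing (1) with $w=u^+$ gives $bT(w)^2\le N(w)-\|w\|^2$. Since $q\ge4$, for all $t\ge0$ we get
$$\begin{aligned}
\Phi(tw)\le I(tw)&\le\Big(\frac{t^2}2-\frac{t^4}4\Big)\|w\|^2+\Big(\frac{t^4}4-\frac{t^q}q\Big)N(w)\\
&\le\frac14\|w\|^2+\Big(\frac14-\frac1q\Big)N(w)\\
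&<\frac14\|u\|^2+\Big(\frac14-\frac1q\Big)N(u)=I(u).
\end{aligned}$$
As $A$ grows linearly, $\Phi(tw)\to-\infty$. Hence $c<I(u)$. ∎

### Part (b)

For small $\varepsilon>0$ put
$$R=\varepsilon^{-4},\qquad a=\varepsilon^7,\qquad p=2+\varepsilon^7,\qquad V(x)=\min\{R,\max\{\varepsilon,|x|\}\}.$$
We choose $b$ in Step 1. The potential is Lipschitz, $V\ge\varepsilon$, and $x\cdot\nabla V$ is bounded. Moreover,
$$V-x\cdot\nabla V=\varepsilon\mathbf 1_{\{|x|<\varepsilon\}}+R\,\mathbf 1_{\{|x|>R\}}\quad\text{a.e.}$$
So all the hypotheses of [LY] hold. By (2), every solution of (1) satisfies
$$I(u)=\frac a4T(u)+\frac{p-2}{6q}N(u)+\frac\varepsilon{12}\int_{B_\varepsilon}u^2+\frac R{12}\int_{|x|>R}u^2.\tag{9}$$
We construct a solution that vanishes at the origin together with its gradient, which makes the third term very small. For positive solutions that term cannot be so small.

Constants $C$ below are independent of $\varepsilon$. We use Sobolev's inequality in the form $|u|_6^2\le T(u)$. We also use a local bound. If $u\in H^1$ solves $-\kappa\Delta u+Vu=|u|^{p-1}u$, then $-\kappa\Delta|u|\le|u|^p$ by Kato's inequality. The estimate for subsolutions [GT, Theorem 8.17] then gives
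$$\sup_{B_1(y)}|u|\le C\big(\|u\|_{L^2(B_2(y))}+\kappa^{-1}\|u\|_{L^{2p}(B_2(y))}^p\big).\tag{10}$$
Note that $2p\le6$.

**Step 1: a sign-changing solution.** Let $\mu>0$ be the infimum of $T+W$ over the functions in $H^1$ that are odd in $x_1$, odd in $x_2$, and satisfy $|u|_q=1$. Since $V\le1+|x|$, a fixed test function shows that $\mu\le C$.

Take a minimizing sequence with $u_n\to u$ weakly and a.e., and put $z_n=u_n-u$ and $\nu=|u|_q^q$. Since $q\le4$, interpolation between $L^2$ and $L^6$, followed by Rellich's theorem on $B_R$, gives
$$|z_n|_q^2\le R^{-1/4}\big(T(z_n)+R|z_n|_2^2\big)=\varepsilon\big(T(z_n)+W(z_n)\big)+o(1).$$
The Brezis–Lieb lemma [Wi, Lemma 1.32] gives $|z_n|_q^q\to1-\nu$. Hence
$$\mu\ge\mu\nu^{2/q}+\varepsilon^{-1}(1-\nu)^{2/q}\ge\mu\nu+\varepsilon^{-1}(1-\nu).$$
For small $\varepsilon$ this forces $\nu=1$, so $u$ is a minimizer. Since $V$ is even in each variable, $U=\mu^{1/(q-2)}u$ satisfies
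$$-\Delta U+VU=|U|^{p-1}U\ \text{ in }\mathbb R^3,\qquad T(U)+W(U)=N(U)\le C.$$
Choose $b=(1-a)/T(U)$. Then $b\ge1/C$, and $U$ is a sign-changing solution of (1).

**Step 2: $I(U)\le C\varepsilon^7$.** By (10), $|U|\le C$ on $\mathbb R^3$. Thus $|\Delta U|\le C$ on $B_2$, and interior estimates give $\|U\|_{C^{1,1/2}(B_1)}\le C$. Since $U$ vanishes on the planes $x_1=0$ and $x_2=0$, we have $U(0)=0$ and $\nabla U(0)=0$. So $|U(x)|\le C|x|^{3/2}$ on $B_1$, and
$$\varepsilon\int_{B_\varepsilon}U^2\le C\varepsilon^7.$$
For small $\varepsilon$ we have $V-|U|^{p-1}\ge R/4$ on $|x|>R/2$. Test the equation with $\zeta^2U$, where $\zeta=0$ on $B_{R/2}$, $\zeta=1$ outside $B_R$, and $|\nabla\zeta|\le2/R$. This gives
$$\frac R4\int_{|x|>R}U^2\le\int|\nabla\zeta|^2U^2\le4R^{-2}W(U)\le C\varepsilon^8.$$
The claim now follows from (9).

**Step 3: every positive solution $v$ has $I(v)\ge\varepsilon^6/C$.** We use the symmetry theorem of Li and Ni [LN] in the following form. Let $g(r,s)$ be locally Lipschitz, $C^1$ in $s$ and nonincreasing in $r$, with $g_s\le0$ for large $r$ and small $s>0$. Then every positive $C^2$ solution of $\Delta v+g(|x|,v)=0$ in $\mathbb R^3$ that tends to $0$ at infinity is radially symmetric and decreasing about some point.

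Our $v$ is $C^2$ by Schauder theory and tends to $0$ by (10). The theorem applies with $g=(s^p-Vs)/\kappa$, where $\kappa=a+bT(v)$. The centre is the origin, because $V=(\kappa\Delta v+v^p)/v$ is radial about it.

Put $\eta=\int_{B_\varepsilon}v^2$. If $v\ge\varepsilon$ on $B_\varepsilon$, then $\eta\ge\varepsilon^5$. Otherwise $\{v>\varepsilon\}\subset B_\varepsilon$. Since $3\le q\le4$, we have $v^q\le Vv^2$ where $v\le\varepsilon$, and $v^q\le\varepsilon^{-5/3}v^{14/3}$ where $v>\varepsilon$. Testing (1) with $v$ and using Hölder's inequality gives
$$bT(v)^2\le N(v)-W(v)\le\varepsilon^{-5/3}\int_{B_\varepsilon}v^{14/3}\le\varepsilon^{-5/3}\eta^{1/3}|v|_6^4\le\varepsilon^{-5/3}\eta^{1/3}T(v)^2.$$
So $\eta\ge b^3\varepsilon^5$. In both cases, (9) gives $I(v)\ge\varepsilon\eta/12\ge\varepsilon^6/C$.

For small $\varepsilon$, Steps 2 and 3 show that $I(U)<I(v)$ for every positive solution $v$. ∎
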